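\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\me}{\widetilde\alpha}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\smallsetminus}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
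\newtheorem{intro-proposition}[intro]{Proposition}

\begin{document}

\title{The Chow stability of complete intersections via minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^n$ be a complete intersection of $r$ hypersurfaces of degree $d\ge2$, other than a quadric hypersurface. We show that $X$ is Chow stable when its minimal exponent exceeds $\max\{\frac{n+1}{d},\,r-1+\frac{n+1}{rd}\}$, and Chow semistable when the two numbers are equal. The case $r=1$ is a theorem of Park. For arbitrary degrees $2\le d_1\le\dots\le d_r$ and $n\ge rd_2\cdots d_r$, we prove the same with the threshold $\frac{n+1}{h}$, where $h$ is the harmonic mean of the degrees. These thresholds are optimal up to rounding, and exactly optimal for Fano and Calabi-Yau complete intersections of equal degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

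This paper gives a criterion for the Chow stability of singular complete intersections in terms of the minimal exponent. The model is Park's criterion for hypersurfaces \cite[Theorem A]{Park25}. Its constant cannot be lowered: by Shibata \cite{Shibata26}, it is attained on every maximal strictly semistable family. We extend the criterion to every codimension.

The stability of a hypersurface is read off from the monomials of its equation. In higher codimension, the limit under a one-parameter subgroup need not be a complete intersection, and then the weights of the equations do not determine the Chow weight. Most of our work goes into these limits.

We work over $\C$. A complete intersection of type $(d_1,\dots,d_r)$ is a subscheme $X\subset\P^n$, possibly nonreduced, cut out by a regular sequence of forms of degrees $2\le d_1\le\dots\le d_r$, where $n\ge2$ and $1\le r\le n$. \emph{Quadric hypersurfaces, which are never stable, are excluded throughout.} We write $\me(X)$ for the minimal exponent of $X$ in $\P^n$, due to Saito \cite{Saito93} for $r=1$ and to Chen-Dirks-Musta\c t\u a-Olano \cite{CDMO24} in general. It satisfies $\lct(\P^n,X)=\min\{\me(X),r\}$.

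\smallskip
\noindent
{\bf Complete intersections of equal degrees.} The closest earlier criteria are the following.
\begin{itemize}
\item A hypersurface of degree $d\ge3$ is stable (resp. semistable) if $\me(X)>\frac{n+1}{d}$ (resp. $\ge$) (\cite{Park25}).
\item A cycle is Chow stable if its Chow divisor in the Grassmannian has log canonical threshold $>\frac{n+1}{\deg X}$ (\cite{Lee08}). This hypothesis concerns the Chow divisor rather than $X$, and it never holds when $\deg X\le n+1$.
\item Log canonical thresholds give criteria for the stability of a linear system of hypersurfaces (\cite{HZ22,Pap22}). For a complete intersection, this notion is implied by Chow stability.
\end{itemize}

Our first result holds for all $n$, $r$ and $d$.

\begin{intro-theorem}\label{thm:equal}
A complete intersection $X\subset\P^n$ of $r$ hypersurfaces of degree $d$ is Chow stable (resp. semistable) if
$$
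\me(X)>\max\left\{\frac{n+1}{d},\;r-1+\frac{n+1}{rd}\right\}\quad(\text{resp. }\ge).
$$
\end{intro-theorem}

For $r=1$, this is Park's theorem. The first term is the maximum when $rd\le n+1$, and the second when $rd\ge n+1$. Recall that $X$ is $m$-Du Bois if and only if $\me(X)\ge r+m$, and $m$-rational if and only if $\me(X)>r+m$ \cite{MP22,CDMO24,CDM24}. We deduce:

\begin{intro-corollary}
Let $X$ be as in Theorem \ref{thm:equal}.

\noindent
(1) If $rd>n+1$ and $X$ is Du Bois, then $X$ is Chow stable.

\noindent
(2) Suppose $\frac{n+1}{d}=r+m$ for an integer $m\ge0$. Then $X$ is Chow semistable if it is $m$-Du Bois, and Chow stable if it is $m$-rational.
\end{intro-corollary}

\noindent
{\bf Complete intersections of arbitrary multidegree.} For unequal degrees, the role of $d$ is played by the harmonic mean $h:=r/\sum_i d_i^{-1}$.

\begin{intro-theorem}\label{thm:large}
Let $X\subset\P^n$ be a complete intersection of type $(d_1,\dots,d_r)$ with $n\ge rd_2\cdots d_r$. Then $X$ is Chow stable (resp. semistable) if $\me(X)>\frac{n+1}{h}$ (resp. $\ge$).
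\end{intro-theorem}

The condition on $n$ is empty for hypersurfaces, and it omits finitely many dimensions for each type. The thresholds in Theorems \ref{thm:equal} and \ref{thm:large} are both values of
$$
\tau:=\max_{1\le j\le r}\left\{r-j+\frac{n+1}{r}\sum_{i=1}^j\frac1{d_i}\right\},
$$
which equals $\frac{n+1}{h}$ when $r=1$ or $n+1\ge rd_r$. For every type and every $n$, this number controls the weights of the equations. Below, $\wt_w$ is the least $w$-weight of a monomial.

\begin{intro-theorem}\label{thm:weights}
Let $X=\{f_1=\dots=f_r=0\}\subset\P^n$ be a complete intersection with $\me(X)>\tau$ (resp. $\ge$). Then every nonconstant rational weight system $w$ satisfies
$$
\sum_{i=1}^r\frac{\wt_w(f_i)}{d_i}<\frac{r}{n+1}\sum_jw_j\quad(\text{resp. }\le).
$$
\end{intro-theorem}

For smooth $X$, this inequality is due to Benoist \cite{Benoist14}. It is the Hilbert-Mumford inequality for the Chow point whenever the initial forms of the $f_i$ are a regular sequence. Its proof is short, and for $r=1$ it gives a new proof of Park's theorem that does not pass through the affine cone. The threshold $\tau$ is optimal in the following sense.

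\begin{intro-proposition}\label{prop:sharp}
For every $n$ and every type, there is a Chow unstable complete intersection with $\me(X)\ge\tau-\frac1{d_1}$. If $d_1\tau\in\Z$, there is one with $\me(X)=\tau$ that is not Chow stable.
\end{intro-proposition}

The integrality condition always holds for equal degrees with $rd\le n+1$. One expects that $\me(X)>\tau$ implies Chow stability without any restriction. We do not prove this when the degrees are unequal and $n<rd_2\cdots d_r$; in that range we obtain only Theorem \ref{thm:weights}.

\smallskip
\noindent
{\bf Outline of the proofs.} For Theorem \ref{thm:equal}, a two-variable zeta function turns the bound on $\me(X)$ into the log canonicity of a pair formed by $X$ and the coordinate hyperplanes. This bounds the vanishing of Jacobians along a degeneration, and an interpolation determinant bounds the Chow weight by these Jacobians. For Theorem \ref{thm:large}, we truncate the Chow weight by perturbing the equations, and we induct on linear sections. The input there is an upper bound for minimal exponents coming from Morse critical points of a deformation.

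\section{Preliminaries}

From now on, we write
$$
N:=n+1,\qquad \kappa:=N/r>1,\qquad D:=d_1\cdots d_r,\qquad |w|:=\textstyle\sum_jw_j,
$$
and $x_1,\dots,x_N$ are the coordinates of $\P^n$. We denote by $\one_S$ the indicator vector of a set $S$ of indices.

\subsection{Minimal exponents of functions and of complete intersections}

For a regular function $g$ on a smooth variety, $-\me_p(g)$ is the largest root of $b(s)/(s+1)$, where $b$ is the Bernstein-Sato polynomial of $g$ at $p$. We set $\me_p(g)=\infty$ unless $p$ is a singular point of $\{g=0\}$, and $\me_p(0)=0$. This invariant is unchanged by smooth pullback and by multiplication by a unit. We use the following facts.

\begin{itemize}
\item[(M1)] It is lower semicontinuous, in $p$ and in families, and does not increase under restriction to a smooth subvariety \cite[Theorem E]{MP20}.
\item[(M2)] If $g_1(p)=g_2(p)=0$, then $\me_p(g_1+g_2)\le\me_p(g_1)+\me_p(g_2)$ \cite[Proposition 6.6]{MP20}, with equality for functions of separate variables \cite{Saito94}. Also $\me_p(g_1g_2)\le1$, because $\me>1$ implies rational singularities \cite{Saito93}.
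\item[(M3)] The minimum of $\me_p(g)$ over all $p$ does not decrease under restriction to a general member of a base point free linear system \cite[Lemma 7.5]{MP20a}.
\item[(M4)] If $\{g=0\}\subset\C^m$ is singular at $0$ and $w\ge0$ is a weight system with $\wt_w(g)>0$, then $\me_0(g)\le|w|/\wt_w(g)$ \cite[Proposition 2.1]{CDM25}.
\end{itemize}

By a \emph{system} in $m$ variables, we mean a tuple $f=(f_1,\dots,f_r)$ of forms of degrees $d_1,\dots,d_r$ on $\C^m$, not necessarily a regular sequence. Set
$$
G:=\sum_{i=1}^ry_if_i(x),\qquad \alpha(f):=\min_{x\ne0,\;y\ne0}\me_{(x,y)}(G).
$$
If $f$ defines a complete intersection $X$, then $\alpha(f)=\me(X)$ by \cite[Theorem 1.1]{CDMO24}.

The function $G$ is semi-invariant under the torus action $(x,y_i)\mapsto(\lambda x,\nu\lambda^{-d_i}y_i)$. The quotient of $\{x\ne0,y\ne0\}$ is the projectivization of the bundle $\bigoplus_i\O(d_i-1)$ on $\P^{m-1}$. As $d_i\ge2$, this bundle is ample, so
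\begin{equation}\label{eqn:ample}
\text{the derivatives }\partial G/\partial x_j\text{ are sections of an ample line bundle on the quotient.}
\end{equation}

\subsection{The Hilbert-Mumford criterion for the Chow form}

We refer to \cite{GKZ94} for resultants and Chow forms. The resultant of $r$ forms of degrees $d_i$ on $\C^r$ is irreducible, of degree $D/d_i$ in the $i$-th form. It is multiplied by $\det(g)^D$ under a linear substitution $g$.

Let $\Lambda$ be an $N\times r$ matrix of variables. The Chow form of $X=\{f=0\}$ is $\Res(f\circ\Lambda)$, which has degree $rD$ in $\Lambda$. Give weight $w_j$ to the $j$-th row of $\Lambda$, and define the \emph{Chow weight}
$$
L(w):=\frac1D\,\wt_w\,\Res(f\circ\Lambda).
$$
By the numerical criterion \cite{MFK94}, $X$ is Chow stable (resp. semistable) if and only if
\begin{equation}\label{eqn:HM}
\kappa L(w)<|w|\quad(\text{resp. }\le)
\end{equation}
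for all linear coordinates and all nonconstant rational $w$. The difference of the two sides is unchanged when a constant is added to $w$. The multihomogeneity of the resultant gives
\begin{equation}\label{eqn:lower}
L(w)\ge\sum_i\frac{\wt_w(f_i)}{d_i},
\end{equation}
with equality exactly when the initial forms of the $f_i$ are a regular sequence.

\section{The weights of the equations via minimal exponent}

\subsection{Extremal weight systems}

The bound (M4) applies only at singular points. We show that a weight system that violates Theorem \ref{thm:weights} as strongly as possible has a singular point of $G$ in its center.

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Write $a_i=a_i(w):=\wt_w(f_i)$ and $\Psi(w):=\kappa\sum_ia_i/d_i-|w|$. The function $\Psi$ is rational piecewise linear, homogeneous, and invariant under adding constants. If $\min w=0$ and $M:=\max_i a_i>0$, set
$$
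Q:=\{j:w_j=0\},\quad T:=\{j:w_j\ge M\},\quad J:=\{i:a_i=M\},\quad r_0:=\#\{i:a_i=0\}.
$$

\noindent
\textit{Claim 1.} Suppose that $|Q|>|T|+r_0$, or that $r_0=0$ and $|Q|+|J|\ge|T|+2$. Then $\Psi(w)\le(\tau-\me(X))M$.

On the coordinate subspace $\C^Q\times\C^J$, the form $f_i$ vanishes if $a_i>0$, and $\partial G/\partial x_j$ vanishes if $j\notin T$. The other $r_0+|T|$ partial derivatives of $G$ have a common zero there with $x\ne0$ and $y\ne0$. In the first case, fix $y$ and count equations; in the second case, use \eqref{eqn:ample}. Apply (M4) at this point, with weight $w_j$ on $x_j$ and $M-a_i$ on $y_i$. We get $\me(X)M\le|w|+\sum_i(M-a_i)$, that is,
$$
\Psi(w)\le\sum_i\left(\frac\kappa{d_i}-1\right)a_i+(r-\me(X))M.
$$
Now $\tau-r$ is the maximum of $\sum_{i\in S}(\kappa/d_i-1)$ over nonempty sets $S$. Integrating over the sets $S=\{i:a_i>u\}$ for $0<u<M$ bounds the sum above by $(\tau-r)M$.

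\smallskip
\noindent
\textit{Claim 2.} Suppose $\max w\le M$, and let $w^\epsilon:=w+\epsilon(\one_Q-\one_T)$ for small $\epsilon>0$. Then $a_i(w^\epsilon)\ge a_i(w)$ for all $i$, and $\Psi(w^\epsilon)\ge\Psi(w)+\epsilon(\kappa r_0+|T|-|Q|)$.

All entries of $w^\epsilon$ are at least $\epsilon$, so $a_i(w^\epsilon)\ge d_i\epsilon$. A monomial of $f_i$ containing a variable from $T$ has new weight at least $M-\epsilon+(d_i-1)\epsilon\ge M$. The weights of the other monomials do not decrease. This proves the claim.

\smallskip
Lowering an entry $w_j>M$ to $M$ changes no $a_i$ and increases $\Psi$. Hence each maximizer considered below satisfies $\max w\le M$, and then $|Q|\ge|T|+\kappa r_0$ by Claim 2. Since $\kappa>1$, Claim 1 applies to it unless
\begin{equation}\label{eqn:exception}
r_0=0,\qquad |Q|=|T|,\qquad |J|=1.
\end{equation}

Assume $\me(X)\ge\tau$, and suppose that $\Psi$ takes a positive value. Every maximizer of $\Psi$ on $[0,1]^N$ has least entry $0$, as otherwise we could shift and rescale it. Let $w$ be a rational maximizer. Claim 1 forces \eqref{eqn:exception}. Then $w^\epsilon$ is a maximizer with positive entries, a contradiction. Thus $\Psi\le0$.

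Now assume $\me(X)>\tau$, and suppose that $\Psi(w)=0$ for some $w\ne0$ with $\min w=0$. Every such $w$ is a global maximizer, so it satisfies \eqref{eqn:exception}; write $J=\{i\}$. If $d_i\ge3$, then passing to $w+\epsilon(\one_Q-2\cdot\one_T)$ decreases $|w|$. It decreases no $a_l$, by the proof of Claim 2 and because $a_l<M$ for $l\ne i$. This is impossible, so $d_i=2$. As $X$ is not a quadric hypersurface, there is an index $l$ with $d_l\ge d_i$ and $a_l<a_i$.

Let $\mathcal W$ be the polytope of all $w'\ge0$ with $|w'|=|w|$ and $a_k(w')\ge a_k(w)$ for all $k$. Since $\Psi\le0$, these inequalities are equalities on $\mathcal W$. In particular $a_l(w')<a_i(w')$, so no $w'\in\mathcal W$ is constant. Choose a rational $w'\in\mathcal W$ with $\mu:=\min w'$ maximal. Then $w'-\mu$ satisfies \eqref{eqn:exception}. Hence $(w'-\mu)^\epsilon+\mu$ lies in $\mathcal W$, and its least entry exceeds $\mu$. This is a contradiction.
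\end{proof}

\section{Complete intersections of equal degrees}

In this section all $d_i$ equal $d$, and $\Delta:=\{x_1\cdots x_N=0\}$. In the notation for a pair, $X$ stands for its ideal sheaf.

\subsection{From minimal exponent to log canonical pairs}

\begin{prop}\label{prop:lc}
Assume $d\le\kappa$, so that $\tau=N/d\ge r$. If $\me(X)\ge\tau$, then $(\P^n,rX+\lambda\Delta)$ is log canonical for $\lambda=1-r/\tau$. If $\me(X)>\tau$, then it is log canonical for some $\lambda>1-r/\tau$.
\end{prop}

\begin{proof}
The pair $(\P^n,rX)$ is log canonical, which is the first assertion when $\tau=r$. If $\me(X)>\tau=r$, then $X$ has rational singularities \cite[Corollary 1.7]{CDMO24}. It has positive dimension, so it is integral and not contained in $\Delta$. It is the only log canonical center of $(\P^n,rX)$ by \cite[Theorem 2.1]{Mustata01}, so any small $\lambda>0$ works. From now on, assume $\tau>r$.

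\smallskip
\noindent
\textit{Claim 1.} $\me_{(0,y)}(G)\ge\tau$ for all $y\ne0$.

For $r=1$ this is part of Park's formula for cones \cite{Park25}, and for smooth $X$ it follows from \cite{CDM25}. We use the standard argument with the Euler vector field. On $\{y\ne0\}$, the reduced Bernstein-Sato polynomial of $G$ is the minimal polynomial of $s$ on
$$
\M:=(s+1)\left(\D[s]G^s/\D[s]G^{s+1}\right).
$$
Suppose it has a root $-\beta$ with $\beta<\tau$. Then $\M/(s+\beta)\M$ is nonzero, and it is supported on $\{x=0\}$ because $\alpha(f)\ge\tau$. Its generator, the class of $(s+1)G^s$, is an eigenvector of $\sum_jx_j\partial_{x_j}$ with eigenvalue $-d\beta$. By Kashiwara's equivalence, all eigenvalues on such a module are integers $\le-N$. Thus $\beta\ge N/d$, a contradiction.

\smallskip
\noindent
\textit{Claim 2.} Let $G'$ be obtained from $G$ by substituting $x_j=a_{j0}\cdots a_{jk_j}$, where the $a_{jl}$ are new variables and $k_j\ge0$. Then $\me_{(a,y)}(G')\ge\tau$ whenever $y\ne0$.

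Since $G'$ is homogeneous for positive weights on the $a_{jl}$, we may assume $a=0$ by (M1). By Claim 1 and induction, it suffices to show the following: if $\{g=0\}$ is singular at the origin and $g':=g(ab,x_2,\dots)$, then $\me_0(g')\ge\me_0(g)$.

Consider $g_\epsilon:=g+z(\epsilon x_1-ab)$. By (M2), $\me_0(g_0)=\me_0(g)+1$. For $\epsilon\ne0$, rescaling $z$ and $a$ identifies $g_\epsilon$ with
$$
g_1=g'+(z+q)(x_1-ab),\qquad q:=\frac{g-g'}{x_1-ab}.
$$
Here $q(0)=\partial_{x_1}g(0)=0$. Taking $z+q$ and $x_1-ab$ as coordinates in place of $z$ and $x_1$, we get $\me_0(g_1)=\me_0(g')+1$. Now apply semicontinuity.

\smallskip
\noindent
\textit{Claim 3.} Let $\varphi\in C_c^\infty(\C^N)$, and let $Q$ be a polynomial in $\log|x_1|,\dots,\log|x_N|$. Then $\Gamma(s+r)^{-1}\int\|f\|^{2s}Q\varphi$ extends holomorphically to $\mathrm{Re}\,s>-\tau$.

Iterating the functional equation of $G'$ shows, by Claim 2, that the distribution $|G'|^{2s}/\Gamma(s+1)$ on $\{y\ne0\}$ is holomorphic for $\mathrm{Re}\,s>-\tau$. The mean of $|\sum y_if_i|^{2s}$ over the sphere $\|y\|=1$ is $\|f\|^{2s}\Gamma(s+1)\Gamma(r)/\Gamma(s+r)$. Integrating against radial test functions of $y$, we obtain the claim with $Q\varphi$ replaced by the pushforward of any test density on the $a$-space.

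Let $\chi$ be a radial bump function on $\C$, equal to $1$ on a large disk. The pushforward of $\chi(a_0)\cdots\chi(a_k)$ under $x=a_0\cdots a_k$ is a multiplicative convolution. On a large disk, it is a polynomial of degree exactly $k$ in $\log|x|$, as one sees by applying $|x|\,\partial/\partial|x|$ to $k$, and then to all $k+1$, of the factors. Every $Q$ is a linear combination of products of such polynomials. Multiplying the corresponding densities by the pullback of $\varphi$ proves the claim.

\smallskip
Take a log resolution of the ideal $(f)$ and of $\Delta$ on $\C^N\sm\{0\}$. For each of its divisors $E$, set $N_E:=\ord_E(f)$ and $W_E:=\ord_E\Delta$. Let $B_E\ge0$ be the log discrepancy of $E$ with respect to $(\C^N,\Delta)$, and put
$$
\ell_E(s,m):=N_Es+W_Em+B_E.
$$
The pair in the statement is log canonical if and only if $\ell_E(-r,1-\lambda)\ge0$ for all $E$. Let $m_0\le1$ be the least value of $1-\lambda$ for which this holds. We may assume $m_0\ge r/\tau$, since otherwise we are done.

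Among the divisors with $W_E>0$ and $\ell_E(-r,m_0)=0$, choose $E$ with $N_E/W_E$ minimal; note that $N_E>0$. Let $\varphi\ge0$ be a test function on $\C^N\sm\{0\}$ that is positive at the image of a general point of $E$. Computing on the resolution, we see that
$$
Z(s,m):=\int\|f\|^{2s}\,|x_1\cdots x_N|^{2(m-1)}\varphi
$$
converges on the polygon where all $\ell_{E'}$ are positive. It extends meromorphically to $\C^2$ with poles along lines, none of which is $\{m=1\}$. By the choice of $E$, the points of $\{\ell_E=0\}$ with $s$ slightly larger than $-r$ lie on the boundary of this polygon. The integral diverges there, so $\{\ell_E=0\}$ is a polar line of $Z$ by Fatou's lemma. As $W_E>0$, it is also a polar line of $Z/\Gamma(s+r)$.

This line meets $\{m=1\}$ at $s_1:=-(W_E+B_E)/N_E$. Suppose $s_1>-\tau$. By Claim 3, all Taylor coefficients of $Z/\Gamma(s+r)$ in $m-1$ are holomorphic at $s_1$. The meromorphic germ of $Z/\Gamma(s+r)$ at $(s_1,1)$ is then a formal power series, hence holomorphic, which is absurd. Therefore $s_1\le-\tau$, and
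$$
r(W_E+B_E)\ge\tau rN_E=\tau(m_0W_E+B_E)\ge rW_E+\tau B_E.
$$
Since $\tau>r$, we conclude that $B_E=0$ and $m_0=r/\tau$. This proves the first assertion.

Moreover, $B_E=0$ means that $\ord_E=\wt_w$ is a monomial valuation. The weight system $w$ is nonconstant, because $|w|=W_E>0$ and $E$ lies over $\C^N\sm\{0\}$. It satisfies $\wt_w(f_i)\ge N_E=|w|/\tau$ for all $i$. By Theorem \ref{thm:weights}, this cannot happen if $\me(X)>\tau$.
\end{proof}

\subsection{Jacobians and resultants}

Let $\KK$ be the field of Puiseux series in $t$, with valuation $v$ and valuation ring $\O$. Let $\Phi_1,\dots,\Phi_k$ be forms of degree $d$ in $z_0,\dots,z_k$ over $\KK$ with exactly $d^k$ common zeros in $\P^k$, all simple. Represent the zeros by primitive vectors $P\in\O^{k+1}$. Define $C,J(P)\in\KK^*$ by Poisson's formula
$$
\Res(\Phi_1,\dots,\Phi_k,F)=C^{\deg F}\prod_PF(P)\quad\text{for all forms }F,
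$$
and by $(d\Phi_1\wedge\dots\wedge d\Phi_k)(P)=J(P)\,\iota_P(dz_0\wedge\dots\wedge dz_k)$.

\begin{lem}\label{lem:jacobian}
We have $\sum_Pv(J(P))\ge d\,v(C)$.
\end{lem}

The asymptotic formula for the determinants $\delta_m$ below is an algebraic form of the pullback formula of DeMarco-Rumely \cite{DR07}.

\begin{proof}
Both sides vanish if $k=0$, so let $k\ge1$. Rescaling a form changes both sides equally, so we may assume that the $\Phi_i$ have coefficients in $\O$. After a general complex change of coordinates, we may normalize $z_0(P)=1$ and set $z_0=1$. Then $J(P)$ is the Jacobian of $\Phi:\KK^k\to\KK^k$ at $P\in\O^k$, and $C=\pm\Res(\Phi^+)$, where $\Phi^+$ consists of the forms of top degree.

Choose monomials $e_1,\dots,e_{d^k}$ that are a basis of $\KK[z]/(\Phi^+)$. The products $e_j(\Phi^+)^\beta$ of degree $m$ are a basis of the forms of degree $m$. Let $\delta_m$ be its determinant with respect to the monomials. As a polynomial in the coefficients of $\Phi^+$, it has degree $m^k/(d\,(k-1)!)+O(m^{k-1})$.

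Away from $\{\Res=0\}$, the polynomial $\delta_m$ vanishes only where the $e_j$ fail to be a basis. So its irreducible factors other than $\Res$ lie in a finite set independent of $m$. Each has multiplicity $O(m^{k-1})$. Indeed, near a general zero of such a factor we can use another monomial basis. The change of basis is block triangular for the $(\Phi^+)$-adic filtration, with $O(m^{k-1})$ diagonal blocks taken from a finite list. Since $\Res$ has degree $kd^{k-1}$, it divides $\delta_m$ with multiplicity $m^k/(k!\,d^k)+O(m^{k-1})$. Hence
$$
v\Big(\prod_{m\le dq}\delta_m\Big)\ge\frac{q^{k+1}}{(k+1)!}\,d\,v(C)+O(q^k).
$$

Now consider the square matrix formed by the Taylor coefficients of order $\le q$, at all the points $P$, of the polynomials $e_j\Phi^\beta$ with $|\beta|\le q$. It is block triangular. The block of order $i$ is made of the matrix $(e_j(P))$ and the symmetric powers $\mathrm{Sym}^id\Phi(P)$. So its determinant has valuation
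$$
\binom{q+k}{k+1}\sum_Pv(J(P))+\binom{q+k}{k}\,v\big(\det(e_j(P))\big).
$$
Among the $e_j\Phi^\beta$, those of degree $\le dq$ are obtained from the monomials of degree $\le dq$ by a matrix of determinant $\pm\prod_{m\le dq}\delta_m$. The monomials and the remaining $e_j\Phi^\beta$ have Taylor coefficients in $\O$. Therefore the last displayed number is at least $v(\prod_{m\le dq}\delta_m)$. Letting $q\to\infty$ completes the proof.
\end{proof}

\subsection{From log canonical pairs to Chow stability}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
The pair $(\P^n,(r-1+\theta)X+\lambda\Delta)$ is log canonical for the following constants.
\begin{itemize}
\item If $d>\kappa$, take $\lambda=0$ and $\theta=\lct(\P^n,X)-r+1\le1$. Then $\theta\ge\kappa/d$.
\item If $d\le\kappa$, take $\theta=1$ and $\lambda\ge1-d/\kappa$ as in Proposition \ref{prop:lc}.
\end{itemize}
When $\me(X)>\tau$, the lower bound on $\theta$, resp. $\lambda$, is strict. Let $f_1,\dots,f_r$ be a general basis of the equations of degree $d$, with divisors $X_i$. By Bertini's theorem on a log resolution,
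\begin{equation}\label{eqn:pair}
(\P^n,\;X_1+\dots+X_{r-1}+\theta X_r+\lambda\Delta)
\end{equation}
is log canonical, and $X_1\cap\dots\cap X_{r-1}$ is smooth away from $X$.

Let $w\in\Z^N_{\ge0}$ be nonconstant, and let $\Lambda$ be a general complex $N\times r$ matrix. Set $\Phi_i(z):=f_i(t^w\Lambda z)$, where $t^w$ is the diagonal matrix with entries $t^{w_j}$. The forms $\Phi_1,\dots,\Phi_{r-1}$ have $d^{r-1}$ simple zeros $P$, with invariants $C$ and $J(P)$ as above. As $\Lambda$ is general, we may normalize $z_0(P)=1$. Let $\mu(P)$ be the least valuation of a coordinate of $t^w\Lambda P$. We denote averages over $P$ by a bar. Let $\omega$ be the sum of the $r$ smallest weights, and set
$$
A:=\frac{v(C)}{d^{r-1}}-(r-1)\bar\mu,\quad B:=\frac{\overline{v(\Phi_r)}}{d}-\bar\mu\ge0,\quad W:=|w|-N\bar\mu,\quad\delta:=\omega-r\bar\mu.
$$
Poisson's formula gives $L(w)=A+B+r\bar\mu$. Thus
$$
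\kappa L(w)-|w|=\kappa(A+B)-W.
$$
Since $w$ is nonconstant and $r<N$, the numbers $W$ and $\delta$ are not both zero.

\smallskip
\noindent
\textit{Claim 1.} With $e:=(r-1+\theta)d-(1-\lambda)N$, each $P$ satisfies
$$
v(J(P))+\theta\,v(\Phi_r(P))\le(1-\lambda)|w|+e\,\mu(P).
$$

Let $\mathfrak m:=(x_1,\dots,x_N)$. On $\C^N\times\C_t$, the formal product of ideals
$$
f_1\cdots f_{r-1}\,f_r^\theta\,(x_1\cdots x_N)^\lambda\,\mathfrak m^{-e}\,t
$$
is sub-log canonical, meaning that all log discrepancies are nonnegative. Indeed, on the blow-up of $\mathfrak m$ it is locally the product of \eqref{eqn:pair} with a plane and its two axes. Pull back by the birational map $x=t^w\xi$, drop the factor $(\xi_1\cdots\xi_N)^\lambda$, and restrict to the general affine subspace $\{\xi=\Lambda z,\ z_0=1\}$. By Bertini's theorem,
$$
\Phi_1\cdots\Phi_{r-1}\,\Phi_r^\theta\,\mathfrak m^{-e}\,t^{1-(1-\lambda)|w|}
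$$
is sub-log canonical on $\C^{r-1}\times\C_t$. This persists after extracting a root of $t$, which rescales $w$. So we may assume that $P$ is a power series in $t$.

Let $M$ be the Jacobian matrix of $(\Phi_1,\dots,\Phi_{r-1})$ at $P$. For $K\gg0$, the map $(\eta,t)\mapsto(P+t^KM^{-1}\eta,t)$ exhibits $\{t=0\}$ as a divisor over $\C^{r-1}\times\C_t$ with log discrepancy $1+(r-1)K-v(J(P))$. Along it, $\Phi_1,\dots,\Phi_{r-1}$ have order $K$, while $\Phi_r$, $\mathfrak m$ and $t$ have orders $v(\Phi_r(P))$, $\mu(P)$ and $1$. The claim is the sub-log canonical inequality for this divisor.

\smallskip
\noindent
\textit{Claim 2.} We have
\begin{equation}\label{eqn:two}
dA+\theta dB\le(1-\lambda)W\qquad\text{and}\qquad A+\theta dB\le W,
\end{equation}
and equality in the second inequality implies $A=\delta$.

The first inequality follows from Lemma \ref{lem:jacobian} and the average of Claim 1. For the second, apply the lemma in a basis of the lattice $\{z:t^w\Lambda z\in\O^N\}$. The determinant of this basis has valuation $-\omega$, and the primitive vectors are now $t^{-\mu(P)}P$. The new invariants therefore satisfy
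$$
\frac{v(C')}{d^{r-1}}=\frac{v(C)}{d^{r-1}}-\omega+\bar\mu=A-\delta,\qquad v(J')=v(J)-\omega-\big((r-1)d-r\big)\mu.
$$
The $\Phi_i$ have coefficients in $\O$ in this basis, so $v(C')\ge0$ by Gauss's lemma. Claim 1 also holds with $\lambda=0$, and with Lemma \ref{lem:jacobian} it gives
$$
0\le d(A-\delta)\le\overline{v(J')}\le W-\theta dB-\delta.
$$
Hence $A+\theta dB\le W-(d-1)(A-\delta)$, as claimed.

\smallskip
Suppose $d>\kappa$. As $1<\kappa<d$, a convex combination of the inequalities \eqref{eqn:two} with positive coefficients gives $\kappa A+\theta dB\le W$. Thus $\kappa(A+B)\le W$. If $\theta d>\kappa$, equality would force $B=0$ and $dA=W=A=\delta$. Then $W=\delta=0$, which is impossible.

Suppose $d\le\kappa$, so that $\theta=1$. If $W>0$, the first inequality gives $\kappa(A+B)\le W$, strictly when $\lambda>1-d/\kappa$. If $W\le0$, the second gives $\kappa(A+B)\le\kappa W\le W$. Equality would force $W=B=A=\delta=0$, which is again impossible. This verifies \eqref{eqn:HM} in all cases.
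\end{proof}

\section{Complete intersections of arbitrary multidegree}

For unequal degrees, the minimal exponent of the affine cone can be smaller than $N/h$ even when $X$ is smooth \cite{CDM25}. We therefore work away from the vertex.

\subsection{Minimal exponents and Morse critical points}

The next lemma is a substitute for (M4) that applies to valuations that are not monomial. Its proof is a formal version of Malgrange's method of producing roots of the Bernstein-Sato polynomial from periods \cite{Malgrange74}.

\begin{lem}\label{lem:morse}
Let $g\in\C[x_1,\dots,x_m,t]$, and let $\phi(u,t)$ be a holomorphic germ $(\C^m\times\C,0)\to(\C^m,p)$. Suppose that
$$
\det(\partial\phi/\partial u)=t^A\cdot(\text{unit})\qquad\text{and}\qquad g(\phi(u,t),t)=t^KH(u,t),
$$
where $K>0$ and $H(u,0)$ has a nondegenerate critical point at $u=0$. Then $\me_p(g|_{t=0})\le A/K$.
\end{lem}

\begin{proof}
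Choose $e\in\{1,2\}$ with $\frac{em+1}{2e}\ne\frac AK$. For a positive integer $\nu$, put
$$
A':=\nu A+em,\qquad K':=\nu K+2e,\qquad\sigma:=(A'+1)/K'.
$$
As $\nu\to\infty$, the number $\sigma$ tends to $A/K$ without being equal to it. So $2\sigma\notin\Z$ for $\nu\gg0$, and it suffices to prove $\me_p(g|_{t=0})\le\sigma$ for such $\nu$.

Replace $t$ by $t^\nu$. By the Morse lemma with a parameter, we may assume $H=c(t)+q(u)$ with $q=\sum u_i^2$. Choose a polynomial $\tilde c$ with $c-\tilde c=t^{2e}\varepsilon(t)^2$ and $\varepsilon(0)=1$. Set $\G:=g-t^{\nu K}\tilde c(t)$ and $\psi(u,t):=\phi(t^e\varepsilon u,t)$. The entries of $\psi-p$ lie in $t\,\C[u][[t]]$, and
$$
\G(\psi,t)=t^{K'}\varepsilon^2(1+q),\qquad\det(\partial\psi/\partial u)=t^{A'}(c_0+O(t)),\quad c_0\in\C^*.
$$
By (M1), it is enough to show that $-\sigma$ is a root of the Bernstein-Sato polynomial of $\G$ at $(p,0)$.

Suppose not. The functional equation at $s=-\sigma$ then gives
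$$
(1-F\G)\,\G^{-\sigma}\,dx\wedge dt=d(\G^{-\sigma}\Theta)
$$
for a germ of a function $F$ and an $m$-form $\Theta$ with poles only along $\{\G=0\}$. Pull this back by $(\psi,t)$, expand in $\C[u,(1+q)^{-1}]((t))\cdot(1+q)^{-\sigma}$, and take the residue in $t$. Since $K'\sigma=A'+1$, we obtain
$$
c_0(1+q)^{-\sigma}=\sum_i\partial_{u_i}\big(R_i(1+q)^{-\sigma}\big),\qquad R_i\in\C[u,(1+q)^{-1}].
$$
For $R\in\C[u,(1+q)^{-1}]$ and $\mathrm{Re}\,s\gg0$, the integral $\int_{\R^m}R\,(1+q)^{-s}du$ is a linear combination of functions $\Gamma(s+k-\frac l2)/\Gamma(s+k)$ with $k,l\in\Z$. Its continuation to $s=\sigma$ is a linear functional that kills the right-hand side. On the left-hand side, it takes the value $c_0\pi^{m/2}\Gamma(\sigma-\frac m2)/\Gamma(\sigma)\ne0$. This is a contradiction.
\end{proof}

\subsection{Truncated Chow weights}

Let $f$ be a system in $m\ge1$ variables. Let $\Lambda$ be an $m\times r$ matrix of variables, and let $E_1,\dots,E_r$ be forms of degrees $d_1,\dots,d_r$ in $z_1,\dots,z_r$ with variable coefficients. In the spirit of Canny's generalized characteristic polynomial \cite{Canny90}, consider the nonzero polynomial
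$$
R:=\Res(f\circ\Lambda-E).
$$
Give weight $w_j$ to the $j$-th row of $\Lambda$ and weight $K$ to the coefficients of $E$. Let $R_0$ be the part of $R$ of least weight, and define
$$
L_f(w,K):=\frac1D\,\wt(R),\qquad a:=\min\{K,\wt_w(f_1),\dots,\wt_w(f_r)\}.
$$
The function $L_f$ is rational piecewise linear, homogeneous, and nondecreasing in each variable. For a regular sequence, $L_f(w,K)=L(w)$ when $K\gg0$.

\begin{lem}\label{lem:truncated}
(1) $L_f(w,K)\le\frac rhK-\frac{1}{d_r}(K-a)$.

\noindent
(2) $L_f(w,K)\le L_f(w-\mu,K-2\mu)+r\mu$ for every $\mu\ge0$.

\noindent
(3) Suppose $m\ge3$, $\alpha(f)>1$ and $w_1\le\dots\le w_m$. Let $f'$ be obtained from $f$ by setting $x_m=0$ and replacing $x_1$ by a general linear form in $x_2,\dots,x_{m-1}$. Then
$$
L_f(w,K)\le L_{f'}((w_2,\dots,w_{m-1}),K)\qquad\text{and}\qquad\alpha(f')\ge\alpha(f)-1.
$$
\end{lem}

\begin{proof}
Decompose $R$ according to its degrees in $E_1,\dots,E_r$. One part is $\Res(-E)$, of weight $D\frac rhK$. If $a=\wt_w(f_i)<K$, use instead the part in which $-E_i$ is replaced by $f_i\circ\Lambda$. It has weight $D(\frac rhK-\frac1{d_i}(K-a))$, because it stays nonzero when $f_i$ is replaced by its initial form. This proves (1).

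For (2), note that $R$ is homogeneous of degree $rD$ when $\Lambda$ has degree $1$ and $E_i$ has degree $d_i\ge2$. The first inequality in (3) holds because the corresponding substitution in the rows of $\Lambda$ lowers no weight.

For the second, write $G=G_1+x_mG_2$ with $G_1=G|_{x_m=0}$. Inside $\{x_m=0,\ x\ne0,\ y\ne0\}$, let $S$ be the closed torus invariant set where $\me(G_1)<\alpha(f)-1$. By (M2), the function $G_2|_{x_m=0}=\partial_{x_m}G|_{x_m=0}$ has no zero on $S$. By \eqref{eqn:ample}, $S$ consists of finitely many orbits. So a general hyperplane in $\P^{m-2}$ avoids the image of $S$, and (M3) applies.
\end{proof}

The following dichotomy is the main step towards Theorem \ref{thm:large}.

\begin{prop}\label{prop:dichotomy}
Let $0=w_1\le\dots\le w_m<K$ be rational, and suppose that $R_0$ involves $E$. Then at least one of the following holds:

\noindent
(1) $L_f(w+\epsilon\one_{\{1\}},K)\ge L_f(w,K)+\epsilon\, d_1/D$ for all small $\epsilon>0$.

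\noindent
(2) $\alpha(f)K\le|w|+(r-1)(K-a)$.
\end{prop}

\begin{proof}
We may assume that $w$ and $K$ are integral. Let $\mathcal Z\subset\C^m_\xi\times\C^r_\eta\times\C_t$ be the closure of
$$
\{t\ne0,\ f(t^w\xi)=t^K\eta\}.
$$
Each component $Z$ of its fiber over $t=0$ has dimension $m$ and is stable under $(\xi,\eta_i)\mapsto(\lambda\xi,\lambda^{d_i}\eta_i)$. Hence
$$
H_Z:=\{(\Lambda,E):(\Lambda z,E(z))\in Z\text{ for some }z\ne0\}
$$
is closed and irreducible.

The map $(\Lambda,E,z,t)\mapsto(\Lambda z,E(z),t)$ is smooth on $\{z\ne0\}$. So the preimage of $\mathcal Z$ is the closure of its part over $t\ne0$. By the properness of $\P^{r-1}$, its projection to the $(\Lambda,E,t)$-space is the closure of $\{t\ne0,\ R(t^w\Lambda,t^KE)=0\}$. Setting $t=0$ gives $\{R_0=0\}=\bigcup_ZH_Z$.

Choose an irreducible factor $\rho$ of $R_0$ that involves $E$, and $Z$ with $H_Z=\{\rho=0\}$. Let $c$ be the codimension of the image of $Z$ in $\C^m_\xi$. Then $c\le r-1$: otherwise $Z$ would be a product with $\C^r_\eta$, and $\rho$ would not involve $E$.

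\smallskip
\noindent
\textit{Case 1.} $\xi_1$ vanishes on $Z$.

Then $H_Z$ is stable under scaling the first row $\Lambda_1$, and under $GL_r$. So $\rho$ is homogeneous of some degree $e$ in $\Lambda_1$, and $\rho(\Lambda g,E\circ g)=\det(g)^{e'}\rho$ for some $e'$. The restriction of $\rho$ to $\Lambda_1=(1,0,\dots,0)$ is nonzero. Its zero set, and hence the polynomial itself, depends only on the restrictions of $\Lambda$ and $E$ to $\{z_1=0\}$. Taking $g=\mathrm{diag}(\lambda,1,\dots,1)$ shows that $e=e'$.

Powers of linear forms span the forms of degree $d_i$. So by $GL_r$-invariance, $\rho$ involves the coefficient of $z_1^{d_i}$ in some $E_i$, and the same $g$ shows that $e'\ge d_i$. Thus every monomial of $R_0$ has degree at least $d_1$ in $\Lambda_1$, which gives (1).

\smallskip
\noindent
\textit{Case 2.} $\xi_1$ does not vanish on $Z$.

Consider a point of the normalization of $\mathcal Z$ over a general point $(\xi^0,\eta^0)\in Z$. Locally there, $t$ is a power of a coordinate. Replace $t$ by this coordinate, which multiplies $w$, $K$ and $a$ by a common integer. There are index sets with $|I|=m-c$ and $|J|=c$ such that $t$ and
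$$
u:=(\xi_I-\xi^0_I,\ \eta_J-\eta^0_J)
$$
are local analytic coordinates. Differentiating $f_J(t^w\xi)=t^K\eta_J$ with respect to $\eta_J$ gives
$$
\frac{\partial f_J(t^w\xi)}{\partial\xi_{I^c}}\cdot\frac{\partial\xi_{I^c}}{\partial\eta_J}=t^K\,\mathrm{Id}.
$$
The entries of the first matrix are divisible by $t^a$. Hence the Jacobian of $x=t^w\xi$ with respect to $u$ is a unit times $t^A$, where $A\le|w|+c(K-a)$.

Since $c<r$, we can choose $i_0\notin J$. Let $J'$ be the complement of $J\cup\{i_0\}$. With new variables $\zeta_j$ for $j\in I$, define
$$
g:=f_{i_0}(x)+\sum_{i\ne i_0}y_i\big(f_i(x)-t^K\eta_i^0\big)+\sum_{j\in I}\zeta_j\big(t^{K-w_j}x_j-t^K\xi_j^0\big)+t^K\sum_{i\in J'}y_i^2.
$$
As $w_j<K$ for all $j$, we have $g|_{t=0}=G|_{y_{i_0}=1}$. Put $u^*:=(\zeta_I,y_J)$. Substituting $x=t^w\xi(u,t)$ gives $g=t^KH$, where
$$
H=\eta_{i_0}(u,t)+\langle u,u^*\rangle+\sum_{i\in J'}\Big(y_i\big(\eta_i(u,t)-\eta_i^0\big)+y_i^2\Big).
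$$
At $t=0$, this function has a nondegenerate critical point at $u=0$, $y_{J'}=0$, $u^*=-\partial_u\eta_{i_0}(0,0)$. Its image has $x_1=\xi_1^0\ne0$, because $w_1=0$. Lemma \ref{lem:morse} yields $\alpha(f)\le A/K$, which gives (2).
\end{proof}

\subsection{From linear sections to Chow stability}

Assume $N>rd_2\cdots d_r$. Since $2^{r-2}\ge r-1$ for $r\ge2$, we have
\begin{equation}\label{eqn:range}
\tau=\frac Nh\le\frac N2,\qquad\frac{\kappa d_1}{D}>1,\qquad\frac\kappa{d_r}\ge r-1.
\end{equation}

\begin{prop}\label{prop:induction}
Let $0\le k<\tau$ be an integer, and let $f$ be a system in $m=N-2k$ variables with $\alpha(f)\ge\tau-k$. Then, for all rational $w\ge0$ and $K\ge0$,
$$
\Psi(w,K):=\kappa L_f(w,K)-|w|-kK\le0.
$$
Suppose moreover that $\alpha(f)>\tau-k$ and $\Psi(w,K)=0$. If $k=0$, assume also that $\min w=0$ and that $R_0$ involves $E$. Then $\kappa L_f(w,K)=\tau K$.
\end{prop}

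\begin{proof}
We argue by descending induction on $k$. Order the weights increasingly, and let $\mu:=w_1$. Lemma \ref{lem:truncated}(1) and \eqref{eqn:range} give
\begin{equation}\label{eqn:trivial}
\kappa L_f(w,K)\le\tau K-(r-1)(K-a)\le\tau K,
\end{equation}
and Lemma \ref{lem:truncated}(2) gives
\begin{equation}\label{eqn:shift}
\Psi(w,K)\le\Psi(w-\mu,K-2\mu).
\end{equation}

\noindent
\textit{Claim 1.} Both assertions hold if $K\le2\mu$ or $K\le w_m$.

If $K\le2\mu$, then $|w|+kK\ge NK/2\ge\tau K$. If $K\le w_m$ and $k+1\ge\tau$, then $|w|+kK\ge\tau K$ as well. In these cases, \eqref{eqn:trivial} suffices. If $K\le w_m$ and $k+1<\tau$, then $m\ge3$ and $\alpha(f)>1$. Apply the induction hypothesis to the system $f'$ of Lemma \ref{lem:truncated}(3):
$$
\kappa L_f(w,K)\le\kappa L_{f'}((w_2,\dots,w_{m-1}),K)\le w_2+\dots+w_{m-1}+(k+1)K\le|w|+kK.
$$
The assertion about equality passes from $f'$ to $f$ along this chain.

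\smallskip
\noindent
\textit{Claim 2.} Suppose that $\mu=0$, that $w_m<K$, that $R_0$ involves $E$, and that a small increase of $w_1$ does not increase $\Psi$. Then $\Psi(w,K)\le(\tau-k-\alpha(f))K$.

Alternative (1) of Proposition \ref{prop:dichotomy} is ruled out by $\kappa d_1/D>1$. Combining alternative (2) with \eqref{eqn:trivial} proves the claim.

\smallskip
Suppose that $\Psi$ takes a positive value. By \eqref{eqn:trivial}, it attains a positive maximum on $\{w\ge0,\ 0\le K\le1\}$ at a rational point $(w,K)$. By homogeneity, every maximizer has $K=1$. Claim 1 gives $K>2\mu$ and $K>w_m$, and then \eqref{eqn:shift} forces $\mu=0$. Also $R_0$ involves $E$, since otherwise we could lower $K$ without changing $L_f$. Now Claim 2 gives $\Psi(w,K)\le0$, a contradiction. This proves the first assertion.

For the second, note that $(w,K)$ is a global maximizer. If $\mu=0$ and $R_0$ involves $E$, then Claim 2 shows that $K\le w_m$, and Claim 1 concludes. This settles the case $k=0$.

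Let $k\ge1$. By Claim 1, we may assume $K>2\mu$. Then \eqref{eqn:shift} is an equality. At $(w-\mu,K-2\mu)$ the initial form involves $E$, since otherwise lowering $K$ would make $\Psi$ positive. By the case just treated,
$$
\kappa L_f(w,K)=\tau(K-2\mu)+N\mu\ge\tau K,
$$
and \eqref{eqn:trivial} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
If $\me(X)\ge\tau$, Proposition \ref{prop:induction} with $k=0$ and $K\gg0$ gives $\kappa L(w)\le|w|$. So $X$ is Chow semistable.

Assume $\me(X)>\tau$, and suppose that $\kappa L(w)=|w|$ for some $w\ne0$ with $\min w=0$. Let $K$ be the least number with $L_f(w,K)=L(w)$. It is positive by \eqref{eqn:trivial}, and $R_0$ involves $E$ by minimality. Proposition \ref{prop:induction} gives $|w|=\kappa L_f(w,K)=\tau K$. By Lemma \ref{lem:truncated}(1), $\wt_w(f_i)\ge K$ for all $i$. Hence $\kappa\sum_i\wt_w(f_i)/d_i\ge\tau K=|w|$, contrary to Theorem \ref{thm:weights}.
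\end{proof}

\subsection{Sharpness and examples}

We return to arbitrary $n$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $Y$ be smooth. Let $g_1,\dots,g_j$ be general members of linear systems on $Y$ that all have the same base ideal $\mathfrak b$, with zero set of codimension at least $\max\{j,2\}$. Then the minimal exponent of $\{g_1=\dots=g_j=0\}$ in $Y$ is at least $\lct(\mathfrak b)$. Indeed, by Bertini's theorem, a log resolution of $\mathfrak b$ gives a log resolution of $\sum y_ig_i$ on $\{y\ne0\}$ with smooth strict transform. By \cite[Corollary D]{MP20}, the minimal exponent is then at least the least ratio of log discrepancy to multiplicity among the exceptional divisors.

Let $j$ attain the maximum in the definition of $\tau$, and set
$$
k^*:=d_1(\tau-r+j)=\kappa\sum_{i\le j}\frac{d_1}{d_i}.
$$
If $j\ge2$, maximality gives $\kappa\ge d_j$. It follows that $j<k^*\le N$, and $k^*=N$ only if $j=r$ and all degrees are equal.

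For an integer $j\le k<N$, choose $f_1,\dots,f_j$ general in the ideal $(x_1,\dots,x_k)^{d_1}$, and choose the other $f_i$ general. Apply the above on the smooth variety $Y=\{f_{j+1}=\dots=f_r=0\}$; for $k=1$, simply use $f_1=x_1^{d_1}$. Passing from $Y$ to $\P^n$ adds $r-j$ to the minimal exponent \cite[Proposition 4.14]{CDMO24}, so
$$
\me(X)\ge r-j+\frac k{d_1}.
$$
For $w=\one_{\{1,\dots,k\}}$, we have $|w|=k$ and $\kappa\sum_i\wt_w(f_i)/d_i\ge k^*$. By \eqref{eqn:lower}, the choice $k=\lceil k^*\rceil-1$ gives a Chow unstable $X$ with $\me(X)\ge\tau-1/d_1$. If $k^*<N$ is an integer, the choice $k=k^*$ gives an $X$ with $\me(X)\ge\tau$ that is not Chow stable.

It remains to treat $k^*=N$, where all degrees equal $d$ and $\tau=N/d$. Take $w=(0,1,\dots,1,2)$ and general forms $f_i$ of weight at least $d$. Then $X$ is not Chow stable, by \eqref{eqn:lower}. The base ideal vanishes only at $[1:0:\dots:0]$. There it contains $x_l^d$ and $x_N^{\lfloor d/2\rfloor}x_l^{d-2\lfloor d/2\rfloor}$ for $2\le l<N$, so its Newton polyhedron contains $\frac dN(1,\dots,1)$. By \cite{Howald01}, its log canonical threshold is at least $N/d$, and therefore $\me(X)\ge\tau$.

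In the last two examples, Theorem \ref{thm:weights} shows that $\me(X)=\tau$.
\end{proof}

\end{document}
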